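\documentclass[12pt]{amsproc}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{hypothesis}[theorem]{\sc Hypothesis}

\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Laws and infinite subsets]
{On groups in which infinite subsets contain solutions of a word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a group-word in $n$ variables. Suppose that $G$ is an infinite group such that from any $n$ infinite subsets of $G$ one can pick elements, one from each subset, on which $w$ takes the value $1$. Longobardi, Maj and Rhemtulla asked whether $w$ must be a law of $G$.

We show that it must if $w$ is a multilinear commutator in commutators of weight two and three. In particular, the above condition for the derived word $\delta_k$ characterizes the infinite soluble groups of derived length at most $k$, for every $k$.

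For arbitrary words the answer is negative, and we give a counterexample in two variables.
\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Erd\H os, B.\,H. Neumann proved that a group is centre-by-finite if and only if each of its infinite subsets contains two distinct commuting elements \cite{neumann76}. Thus a relation that holds somewhere in every infinite subset can come close to holding in the whole group. When the variables are taken from separate infinite subsets, it is reasonable to hope that the relation holds without exception.

To make this precise, let $w=w(x_1,\dots,x_n)$ be a group-word and let $\V(w)$ be the variety defined by the law $w=1$. Denote by $\V(w^*)$ the class of groups $G$ with the following property: for any infinite subsets $X_1,\dots,X_n$ of $G$ there are $g_i\in X_i$ such that $w(g_1,\dots,g_n)=1$. The class $\V(w^\#)$ is defined in the same way, with the stronger requirement that $\langle g_1,\dots,g_n\rangle\in\V(w)$. Finite groups belong to both classes for trivial reasons. Writing $\F$ for the class of finite groups, we have
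\begin{equation}\label{incl}
\V(w)\cup\F\subseteq\V(w^\#)\subseteq\V(w^*).
\end{equation}
Longobardi, Maj and Rhemtulla \cite{LMR} asked whether $\V(w^*)=\V(w)\cup\F$ for every word $w$. Problem 15.1 of the Kourovka Notebook \cite{kourovka} asks, for each of the two inclusions in \eqref{incl}, whether it can be proper.

The equality $\V(w^*)=\V(w)\cup\F$ has been verified for a number of particular words. Kim, Rhemtulla and Smith proved it for the metabelian word $\delta_2=[[x_1,x_2],[x_3,x_4]]$ in \cite{KRS}. The words $x^m$ and $[x_1,\dots,x_n]$ were treated in \cite{LMR}. Other cases include $[x,y]^2$ \cite{LM}, the Engel words of lengths two and three \cite{spiezia2,spiezia3}, and $(xy)^3y^{-3}x^{-3}$ \cite{abdollahi}. Further results are available under additional assumptions on the group, such as local finiteness or local solubility \cite{endimioni,PS}. To our knowledge, the question remained open for the derived words $\delta_k$ with $k\geq3$, and no word was known for which the equality fails.

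We first deal with a family of multilinear commutators that contains all the derived words (the definitions are recalled in Section \ref{sec:prelim}).

\begin{theorem}\label{main}
Let $v$ be a multilinear commutator in $m$ variables. Let $w=v(u_1,\dots,u_m)$, where $u_1,\dots,u_m$ are words in disjoint sets of variables, each of the form $[x,y]$ or $[x,y,z]$. Then $w$ is a law in every infinite group belonging to $\V(w^*)$.
\end{theorem}

Taking $v=\delta_{k-1}$ we obtain the theorem of Kim, Rhemtulla and Smith for an arbitrary derived length.

\begin{corollary}\label{soluble}
Let $k\geq1$. An infinite group $G$ is soluble of derived length at most $k$ if and only if for any infinite subsets $X_1,\dots,X_{2^k}$ of $G$ there are $g_i\in X_i$ such that $\delta_k(g_1,\dots,g_{2^k})=1$.
\end{corollary}

No finiteness or solubility condition is imposed on $G$. Other choices of $v$ give similar characterizations, for example of the infinite groups whose derived group is nilpotent of a given class. Some restriction on the word is unavoidable, since the general question has a negative answer.

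\begin{theorem}\label{example}
Let $p$ be a sufficiently large prime, $e=7p$, and
$$w=[x^e,y^e,(xy)^e].$$
There exists an infinite simple group that belongs to $\V(w^*)$ but not to $\V(w^\#)$. In particular, $\V(w^*)\neq\V(w)\cup\F$.
\end{theorem}

This settles the question of \cite{LMR}, and the part of Problem 15.1 concerning the second inclusion in \eqref{incl}. By the result on $x^m$ quoted above, two variables is the least possible number. We have not been able to decide whether the first inclusion can be proper, nor whether Theorem \ref{main} holds for all multilinear commutators.

The proof of Theorem \ref{main} bears some resemblance to the work of Detomi, Morigi and Shumyatsky \cite{DMS} on profinite groups in which the values of a multilinear commutator are covered by countably many cosets. They use the covering to control the word on a product of cosets, and then turn information about cosets into information about a verbal subgroup. In our setting there is no topology and no covering is given. Ramsey's theorem produces a finite covering by cosets, and Neumann's covering lemma takes over the role that Baire's theorem plays in \cite{DMS}. This handles the groups in which non-abelian subgroups have finite centralizers. The general case is reduced to that one by evaluating $w$ on cosets of infinite abelian subgroups, which yields a law in a normal subgroup. Theorem \ref{example} relies on an embedding theorem of Obraztsov.

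\section{Preliminary results}\label{sec:prelim}

We write $a^b=b^{-1}ab$, $[a,b]=a^{-1}a^b$ and $[a,b,c]=[[a,b],c]$. The subgroup of elements commuting with both $a$ and $b$ is denoted by $C_G(a,b)$, and $w(G)$ is the subgroup generated by the $w$-values. The class $\V(w^*)$ is closed under taking subgroups and quotients, and this will be used without comment.

A single variable is a multilinear commutator, and so is $[u,v]$ whenever $u$ and $v$ are multilinear commutators with no variable in common. The derived words are given by $\delta_0=x_1$ and $\delta_k=[\delta_{k-1},\delta_{k-1}]$, the two copies of $\delta_{k-1}$ being written in disjoint sets of variables. For normal subgroups $N_1,\dots,N_m$ we let $v(N_1,\dots,N_m)$ be the subgroup generated by all $v(g_1,\dots,g_m)$ with $g_i\in N_i$. The following facts are standard.

\begin{lemma}\label{multi}
Let $v$ be a multilinear commutator in $m$ variables and let $G$ be a group.
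\begin{enumerate}
\item If $v(G)=1$, then $G$ is soluble.
\item If $C_1,\dots,C_m$ are non-empty normal subsets of $G$, then the subgroup $v(\langle C_1\rangle,\dots,\langle C_m\rangle)$ is generated by the elements $v(c_1,\dots,c_m)$ with $c_i\in C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow by induction on $m$. For the first, the induction gives $G^{(m)}\leq v(G)$. For the second, use the fact that $[\langle X\rangle,\langle Y\rangle]$ is generated by the commutators $[x,y]$, with $x\in X$ and $y\in Y$, whenever $X$ and $Y$ are normal subsets.
\end{proof}

The next lemma is due to B.\,H. Neumann \cite{neumann54}.

\begin{lemma}\label{neumann}
A group is not a union of finitely many cosets of subgroups of infinite index.
\end{lemma}

Let $\N=\{1,2,\dots\}$. For an infinite set $J\subseteq\N$ we denote by $[J]^r$ the set of tuples $t=(t_1,\dots,t_r)$ of elements of $J$ with $t_1<\dots<t_r$. Let $f$ be a function on $[\N]^r$. We say that $f$ is
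\begin{itemize}
\item \emph{eventually constant} if it is constant on the tuples with $t_1$ sufficiently large;
\item \emph{nowhere constant} if there is no infinite $J$ such that $f$ is constant on $[J]^r$;
\item \emph{canonical} on $J$, with \emph{support} $P\subseteq\{1,\dots,r\}$, if for $t,t'\in[J]^r$ we have $f(t)=f(t')$ exactly when $t_i=t_i'$ for all $i\in P$.
\end{itemize}
A function that is canonical on $J$ is canonical, with the same support, on every infinite subset of $J$. We need the canonical Ramsey theorem of Erd\H os and Rado \cite{ER}.

\begin{lemma}\label{ER}
Let $f$ be any function on $[\N]^r$. Every infinite subset of $\N$ has an infinite subset on which $f$ is canonical.
\end{lemma}

We will often restrict functions to $[J]^r$ and then identify $J$ with $\N$ by the increasing bijection. This is called \emph{thinning}.

\begin{corollary}\label{diagonal}
Given countably many functions $f_1,f_2,\dots$ on $[\N]^r$, there is a common thinning after which each of them is either eventually constant or nowhere constant.
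\end{corollary}

\begin{proof}
Choose infinite sets $J_1\supseteq J_2\supseteq\cdots$ such that $f_i$ is canonical on $J_i$, and an infinite set $J$ such that each $J\setminus J_i$ is finite. After thinning to $J$, the function $f_i$ is canonical on a cofinite subset of $\N$. It is eventually constant if its support is empty, and nowhere constant otherwise.
\end{proof}

Recall that an $FC$-group is a group in which the centralizer of every element has finite index. The next lemma holds for every word. It belongs to the same circle of ideas as the results on soluble groups in \cite{LMR,endimioni,PS}, and we include a proof of the version that we need.

\begin{lemma}\label{FC}
Let $w=w(x_1,\dots,x_n)$ be a word and $G\in\V(w^*)$. If $G$ has an infinite normal subgroup $A$ which is an $FC$-group, then $w(G)=1$.
\end{lemma}

\begin{proof}
Suppose that $w(a_1,\dots,a_n)\neq1$. Let $X_1,\dots,X_n$ be finite sets such that $a_i\in X_i$ and $w$ never takes the value $1$ on $X_1\times\dots\times X_n$. We will show that, for any $j$, an element can be added to $X_j$ without losing this property. Starting from $X_i=\{a_i\}$ and enlarging the sets in turn, we then arrive at $n$ infinite sets that contradict the assumption $G\in\V(w^*)$.

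Let $T$ be the set of tuples in $X_1\times\dots\times X_n$ whose $j$-th entry is $a_j$. For $c\in T$ and $y\in A$ we can write
$$w(c_1,\dots,c_{j-1},a_jy,c_{j+1},\dots,c_n)=w(c)f_c(y),$$
where $f_c(y)$ is a fixed product of conjugates $(y^{\pm1})^s$. Let $\Sigma$ be the finite set of all conjugating elements $s$ that occur here.

Choose $y_1,y_2,\ldots\in A$ successively so that
\begin{enumerate}
\item $y_r^s$ commutes with $y_q^{s'}$ whenever $q<r$ and $s,s'\in\Sigma$;
\item $a_jz_{q,r}\notin X_j$ whenever $0\leq q<r$, where $z_{q,r}=y_{q+1}\cdots y_r$.
\end{enumerate}
This is possible because, at each step, (1) places $y_r$ in a subgroup of finite index in $A$, while (2) excludes only finitely many elements. By (1),
$$f_c(z_{q,l})=f_c(z_{q,r})f_c(z_{r,l})\qquad\text{for } q<r<l.$$

Suppose that none of the elements $a_jz_{q,r}$ can be added to $X_j$. Then for each pair $q<r$ there is $c\in T$ with $f_c(z_{q,r})=w(c)^{-1}$. By Ramsey's theorem, one tuple $c$ serves for all three pairs formed from some $q<r<l$. It follows that $w(c)^{-1}=w(c)^{-2}$. Hence $w(c)=1$, a contradiction.
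\end{proof}

\begin{corollary}\label{normalizer}
Let $w$ be a word and $G\in\V(w^*)$.
\begin{enumerate}
\item If a subgroup $K$ of $G$ normalizes an infinite abelian subgroup, then $w(K)=1$.
\item If $G$ has an infinite soluble normal subgroup, then $w(G)=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma \ref{FC} to $KA$, where $A$ is the abelian subgroup. For (2), take the last infinite term of the derived series of the normal subgroup. It is normal in $G$ and has finite derived group, so it is an $FC$-group.
\end{proof}

\section{Proof of the main theorem}

We begin with groups in which non-abelian subgroups have finite centralizers. At this stage the multilinear commutator can be arbitrary. The first two lemmas are proved under the following assumptions, which will turn out to be contradictory.

\begin{hypothesis}\label{hyp}
The word $w$ is a multilinear commutator, and $G$ is a countably infinite group in $\V(w^*)$ with $w(G)\neq1$. Any two elements $a,b\in G$ for which $C_G(a,b)$ is infinite commute.
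\end{hypothesis}

Under Hypothesis \ref{hyp} every soluble subgroup of $G$ has infinite index. Otherwise the core of such a subgroup would contradict Corollary \ref{normalizer}(2).

\begin{lemma}\label{coset}
Assume Hypothesis \ref{hyp}. Let $f,h\colon[\N]^r\to G$ be canonical on $\N$, with disjoint non-empty supports $P$ and $Q$. Let $S$ be the set of all $g\in G$ for which the function
$$t\mapsto[f(t)^g,h(t)]$$
is eventually constant. Then $S$ is contained in a coset of a subgroup of infinite index.
\end{lemma}

\begin{proof}
Put $p=\max P$ and $q=\max Q$. Since
$$[h(t)^{g^{-1}},f(t)]=\bigl([f(t)^g,h(t)]^{-1}\bigr)^{g^{-1}},$$
interchanging $f$ and $h$ replaces $S$ with $S^{-1}$. So we may assume that $p<q$. We may also assume that $S$ contains an element $g_0$.

For integers $k\geq0$ and $j\geq k+p$, let $y_{k,j}$ be the value of $f$ on the tuples whose first $p$ entries are $k+1,\dots,k+p-1,j$. This is well defined because $p=\max P$. For fixed $k$ the elements $y_{k,j}$ are pairwise distinct, because $p\in P$. Hence the set
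$$D_k=\{\,y_{k,j}\,y_{k,j'}^{-1}\mid j,j'\geq k+p\,\}$$
is infinite. Put $A_k=C_G(D_k)$. Any two elements of $A_k$ centralize $D_k$, so $A_k$ is abelian by Hypothesis \ref{hyp}.

Let $g\in S$. Take $k$ so large that both $[f(t)^g,h(t)]$ and $[f(t)^{g_0},h(t)]$ are constant on the tuples with $t_1>k$. We claim that the elements of $D_k^g\cup D_k^{g_0}$ commute with each other.

Fix $l>k+p$. For $k+p\leq j\leq l$ and $i\geq0$ consider the tuple $t\in[\N]^r$ given by
$$t_s=\begin{cases}
k+s&\text{if } s<p,\\
j&\text{if } s=p,\\
l+s&\text{if } p<s<q,\\
l+s+i&\text{if } s\geq q.
\end{cases}$$
Then $f(t)=y_{k,j}$. As $p\notin Q$, the element $z_i=h(t)$ does not depend on $j$. As $q\in Q$, the elements $z_0,z_1,\dots$ are pairwise distinct. By the choice of $k$,
$$[y_{k,j}^g,z_i]=[y_{k,j'}^g,z_i]\qquad\text{for } k+p\leq j,j'\leq l.$$
In any group, $[y,z]=[y',z]$ implies that $yy'^{-1}$ commutes with $z$. Therefore $(y_{k,j}y_{k,j'}^{-1})^g$ commutes with every $z_i$, and the same holds with $g_0$ in place of $g$. Given two elements of $D_k^g\cup D_k^{g_0}$, we can take $l$ larger than all the indices $j,j'$ involved in them. Their common centralizer then contains all the $z_i$, so they commute by Hypothesis \ref{hyp}. This proves the claim.

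In particular $D_k\subseteq A_k$, so $A_k$ is infinite for all large $k$. The claim also gives $D_k^g\subseteq A_k^{g_0}$. Since $A_k^{g_0}$ is abelian, we get $A_k^{g_0}\leq C_G(D_k^g)=A_k^g$, and by symmetry $A_k^{g_0}=A_k^g$. Thus $gg_0^{-1}$ belongs to the subgroup
$$K=\{\,x\in G\mid x\text{ normalizes }A_k\text{ for all sufficiently large }k\,\}.$$
This holds for every $g\in S$, so $S\subseteq Kg_0$.

Every finitely generated subgroup of $K$ normalizes one of the infinite abelian subgroups $A_k$. By Corollary \ref{normalizer}(1) we have $w(K)=1$. So $K$ is soluble by Lemma \ref{multi}, and therefore it has infinite index.
\end{proof}

Let $u=u(x_1,\dots,x_r)$ be a multilinear commutator and let $a_1,\dots,a_r\colon\N\to G$ be injective sequences. For each permutation $\sigma$ of $\{1,\dots,r\}$ define a function $u_\sigma$ on $[\N]^r$ by
$$u_\sigma(t)=u\bigl(a_1(t_{\sigma(1)}),\dots,a_r(t_{\sigma(r)})\bigr).$$
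We call $(a_1,\dots,a_r)$ a \emph{frame} for $u$ if all the functions $u_\sigma$ are nowhere constant. Thinning a frame gives a frame.

\begin{lemma}\label{frame}
Assume Hypothesis \ref{hyp}. Every multilinear commutator $u$ has a frame in $G$.
\end{lemma}

\begin{proof}
We use induction on the number $r$ of variables of $u$. If $r=1$, any injective sequence is a frame. Otherwise write
$$u=[u'(x_1,\dots,x_s),u''(x_{s+1},\dots,x_r)],$$
and let $(a_1,\dots,a_s)$ and $(a_{s+1},\dots,a_r)$ be frames for $u'$ and $u''$. For a permutation $\sigma$ of $\{1,\dots,r\}$ and $t\in[\N]^r$ put
\begin{align*}
f_\sigma(t)&=u'\bigl(a_1(t_{\sigma(1)}),\dots,a_s(t_{\sigma(s)})\bigr),\\
h_\sigma(t)&=u''\bigl(a_{s+1}(t_{\sigma(s+1)}),\dots,a_r(t_{\sigma(r)})\bigr).
\end{align*}

These functions are nowhere constant. Indeed, suppose that $f_\sigma$ is constant on $[J]^r$, and let $J'$ consist of every $r$-th element of $J$. Each tuple in $[J']^s$ can be completed to a tuple in $[J]^r$ in which it occupies the set of positions $\{\sigma(1),\dots,\sigma(s)\}$. So one of the functions $u'_\tau$ is constant on $[J']^s$, contrary to the definition of a frame. The argument for $h_\sigma$ is the same.

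By Lemma \ref{ER}, after thinning we may assume that all $f_\sigma$ and $h_\sigma$ are canonical on $\N$. Their supports are non-empty. The support of $f_\sigma$ lies in $\{\sigma(1),\dots,\sigma(s)\}$ and that of $h_\sigma$ lies in the complement of this set, so the two supports are disjoint.

Since $G$ is countable, Corollary \ref{diagonal} allows us to thin once more so that, for every $g\in G$ and every $\sigma$, the function
\begin{equation}\label{comm}
t\mapsto[f_\sigma(t)^g,h_\sigma(t)]
\end{equation}
is either eventually constant or nowhere constant. Let $S_\sigma$ be the set of those $g$ for which it is eventually constant. By Lemma \ref{coset}, each $S_\sigma$ is contained in a coset of a subgroup of infinite index. By Lemma \ref{neumann}, there is $g\in G$ that lies in none of the sets $S_\sigma$.

For this $g$ all the functions \eqref{comm} are nowhere constant. They are precisely the functions $u_\sigma$ associated with the sequences
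$$a_1^g,\dots,a_s^g,a_{s+1},\dots,a_r,$$
which therefore form a frame for $u$.
\end{proof}

\begin{proposition}\label{finitecent}
Let $w$ be a multilinear commutator and let $G$ be an infinite group in $\V(w^*)$. If $C_G(a,b)$ is finite whenever $[a,b]\neq1$, then $w(G)=1$.
\end{proposition}

\begin{proof}
Suppose that $w(G)\neq1$. Passing to a countably infinite subgroup in which $w$ is not a law, we may assume Hypothesis \ref{hyp}. Let $n$ be the number of variables of $w$. By Lemma \ref{frame} there is a frame $(a_1,\dots,a_n)$ for $w$.

By Ramsey's theorem there is an infinite set $J$ such that, on $[J]^n$, each $w_\sigma$ is either always equal to $1$ or never equal to $1$. The first possibility does not occur, because $w_\sigma$ is nowhere constant. Split $J$ into pairwise disjoint infinite sets $J_1,\dots,J_n$ and put $X_i=\{a_i(j)\mid j\in J_i\}$. The sets $X_i$ are infinite. Every value of $w$ on $X_1\times\dots\times X_n$ has the form $w_\sigma(t)$ with $t\in[J]^n$, and so it differs from $1$. This contradicts $G\in\V(w^*)$.
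\end{proof}

\begin{lemma}\label{abelian}
Let $w$ be a multilinear commutator. Every infinite group $G\in\V(w^*)$ contains an infinite abelian subgroup.
\end{lemma}

\begin{proof}
Suppose that all abelian subgroups of $G$ are finite. Then $G$ has no infinite ascending chain of abelian subgroups. So we can choose an abelian subgroup $B$ that is maximal subject to $H=C_G(B)$ being infinite. For $x\in H\setminus B$ the subgroup $\langle B,x\rangle$ is abelian, whence $C_H(x)$ is finite.

Two non-commuting elements of $H$ lie outside $B$, so Proposition \ref{finitecent} applies to $H$. Thus $w(H)=1$ and $H$ is soluble. The last infinite term $A$ of the derived series of $H$ is an $FC$-group. Any element of $A\setminus B$ therefore has infinite centralizer in $H$, a contradiction.
\end{proof}

It remains to show that the assumption on centralizers holds modulo a soluble normal subgroup. Only this step uses the particular shape of the word.

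\vspace{8pt}
\noindent{\bf Proof of Theorem \ref{main}.}
Let $G$ be an infinite group in $\V(w^*)$. Put
$$C=\{\,[a,b]\mid a,b\in G\text{ and }C_G(a,b)\text{ is infinite}\,\},\qquad N=\langle C\rangle.$$
The set $C$ is a normal subset of $G$. So is $C^*=\{[c,g]\mid c\in C,\ g\in G\}$, which generates $[N,G]$.

Let $c=[a,b]$, where $C_G(a,b)$ is infinite. By Lemma \ref{abelian}, the subgroup $C_G(a,b)$ contains an infinite abelian subgroup $A$. For all $y_1,y_2,y_3\in A$ and $g\in G$ we have
$$[ay_1,by_2]=c\qquad\text{and}\qquad[ay_1,by_2,y_3g]=[c,g].$$
Thus the word $[x,y]$ is constant on $aA\times bA$, and the word $[x,y,z]$ is constant on $aA\times bA\times Ag$.

Set $C_i=C$ if $u_i$ has weight two, and $C_i=C^*$ if $u_i$ has weight three. Choose any elements $c_i\in C_i$. By the previous paragraph, we can assign an infinite coset to each variable of $u_i$ in such a way that $u_i$ takes only the value $c_i$ on the product of these cosets. The words $u_i$ have no variables in common. Hence there are infinite cosets on whose product $w$ takes only the value $v(c_1,\dots,c_m)$. Since $G\in\V(w^*)$, it follows that
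$$v(c_1,\dots,c_m)=1\qquad\text{for all }c_i\in C_i.$$
Each subgroup $\langle C_i\rangle$ contains $N'$. So $v(N')=1$ by Lemma \ref{multi}(2), and $N$ is soluble by Lemma \ref{multi}(1). If $N$ is infinite, then $w(G)=1$ by Corollary \ref{normalizer}(2).

Assume now that $N$ is finite, so that $G/N$ is an infinite group in $\V(w^*)$. Suppose that $aN$ and $bN$ have infinite common centralizer in $G/N$. Then there are infinitely many $x\in G$ for which the pair $(a^x,b^x)$ lies in the finite set $aN\times bN$. Infinitely many of them give the same pair, so $C_G(a,b)$ is infinite. Therefore $[a,b]\in N$.

We conclude that Proposition \ref{finitecent} applies to $G/N$. Hence $w(G/N)=1$ and $G/N$ is soluble. So $G$ is an infinite soluble group, and Corollary \ref{normalizer}(2) gives $w(G)=1$. \qed

\section{Proof of Theorem \ref{example}}

The construction of the sets $X_i$ in Lemma \ref{FC} can be carried out in any non-discrete Hausdorff topological group, since there a finite system of inequations cannot have an isolated solution. A counterexample must therefore admit no such topology. We take it from the following theorem of Obraztsov \cite{obraztsov}; see also \cite[Theorem 35.1]{olshanskii}.

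\begin{theorem}\label{obraztsov}
Let $G_1,G_2,\dots$ be non-trivial finite or countable groups without involutions, and let $p$ be a sufficiently large odd integer. There is a simple group $G$ that contains copies of the groups $G_i$, intersecting pairwise trivially, and has the following properties.
\begin{enumerate}
\item If $1\neq x\in G_i$ and $y\in G\setminus G_i$, then $\langle x,y\rangle=G$.
\item Every proper subgroup of $G$ is either cyclic of order dividing $p$ or contained in a conjugate of some $G_i$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof of Theorem \ref{example}.}
Apply Theorem \ref{obraztsov} with a large prime $p>7$, taking each $G_i$ to be the non-abelian group of order $21$. The resulting group $G$ is infinite and simple. By (2), every non-trivial element of $G$ has order $3$, $7$ or $p$. Since $e=7p$, we have $x^e\neq1$ if and only if $x$ has order $3$.

First we show that $G\in\V(w^*)$. Fix $x\in G$ and suppose that $w(x,y)\neq1$. Then $x^e$, $y^e$ and $(xy)^e$ are non-trivial, so $x$, $y$ and $xy$ all have order $3$. Thus $\langle x,y\rangle$ is a quotient of the triangle group
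$$\langle\,\xi,\eta\mid\xi^3=\eta^3=(\xi\eta)^3=1\,\rangle\cong\mathbb Z^2\rtimes C_3,$$
which is metabelian. In particular $\langle x,y\rangle\neq G$. By (2), the element $x$ lies in a conjugate $L$ of some $G_i$, and we may fix $L$ independently of $y$. By (1), the element $y$ lies in $L$ as well. Hence for each $x$ there are at most $21$ elements $y$ with $w(x,y)\neq1$. It follows that $G\in\V(w^*)$.

Next we show that $w$ is not a law of $G$. Let $K$ be the subgroup of order $7$ in $G_1$. Every element of $G_1\setminus K$ has order $3$ and generates its own centralizer in $G_1$. Take $x\in G_1\setminus K$ and $y=xk$, where $1\neq k\in K$. Then $x$, $y$ and $xy$ lie outside $K$, and so do their $e$-th powers. Since $\langle x\rangle\neq\langle y\rangle$, the commutator $[x^e,y^e]$ is a non-trivial element of $K$. It does not commute with $(xy)^e$, so $w(x,y)\neq1$.

Finally, choose $1\neq g_i\in G_i$ for each $i$. Let $X_1$ consist of the $g_i$ with $i$ odd and $X_2$ of the $g_i$ with $i$ even. These sets are infinite. By (1), any element of $X_1$ together with any element of $X_2$ generates $G$, which is not in $\V(w)$. Therefore $G\notin\V(w^\#)$. \qed

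\end{document}
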